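\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Intrinsic ergodicity and entropy of topological factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one topological factor can cut off the entropy of all invariant measures at a prescribed level. If $(X,T)$ has finite entropy and the small boundary property, and $u>0$ is continuous, then there is a factor map $\pi$, injective on invariant measures, such that $h(\pi_*\nu)=\min\{h(\nu),\int u\,d\nu\}$ for every ergodic $\nu$. It follows that every ergodic measure of positive entropy is isomorphic to the unique measure of maximal entropy of some factor. It also follows that all factors of positive entropy are intrinsically ergodic if and only if $X$ has at most one ergodic measure of positive entropy. For $\beta$-shifts and mixing $(-\beta)$-shifts, we prove that entropy-expansive factors of positive entropy are intrinsically ergodic, while every metrizable Choquet simplex is the set of measures of maximal entropy of some factor.
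\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$, and let $\M(X)$ be the simplex of invariant probability measures. The system $(X,T)$ is \emph{intrinsically ergodic} if exactly one $\nu\in\M(X)$ has entropy $h(\nu)=\htop(X)$. A system $(Y,S)$ is a \emph{factor} of $(X,T)$ if there is a continuous surjection $\pi\colon X\to Y$ with $\pi\circ T=S\circ\pi$.

The behaviour of intrinsic ergodicity under factors has been studied since the work of Weiss \cite{We1,We2} on sofic shifts and of Bowen \cite{Bo2} on specification. Thomsen asked whether all subshift factors of a $\beta$-shift are intrinsically ergodic \cite[\S28]{Boy}. Climenhaga and Thompson \cite{CT} showed that they are. Shinoda and Yamamoto \cite{SY} proved the same for a $(-\beta)$-shift if
\begin{equation}\label{SY}
\beta\ge\tfrac{1+\sqrt5}{2}\quad\text{and}\quad d_{-\beta}(1)\text{ is not periodic with odd period},
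\end{equation}
where $d_{-\beta}(1)$ is the $(-\beta)$-expansion of $1$. For the other $\beta$ they found counterexamples of zero entropy. Further results on subshift factors are in \cite{C,CC,CP}. These theorems give sufficient conditions, and they concern expansive factors. They leave open two basic questions. Which systems pass intrinsic ergodicity on to all their factors? Which measures can become measures of maximal entropy in a factor?

Both are questions about the function $\nu\mapsto h(\pi_*\nu)$. Its supremum $\htop(Y)$ was studied by Shub and Weiss \cite{SW}, who asked whether topological entropy can always be lowered by a nontrivial factor. Lindenstrauss \cite{L1} showed that a finite-dimensional system has factors of every smaller entropy, and gave a counterexample of infinite entropy; see also \cite{L2,MP}. These works led to the \emph{small boundary property}: $X$ has a base of open sets whose boundaries are null for every $\nu\in\M(X)$. It holds, for example,
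\begin{itemize}
\item if $X$ is zero-dimensional, and so for every subshift;
\item if $X$ is finite-dimensional and the periodic points form a countable set \cite{Ku,L1}, and so for every Kupka--Smale diffeomorphism;
\item if $(X,T)$ has finite entropy and an infinite minimal factor \cite{L2}.
\end{itemize}

In this paper we prescribe the whole function $\nu\mapsto h(\pi_*\nu)$, and use this to address the two questions. We assume no specification, transitivity or expansivity. The main theorem is the following.

\begin{maintheorem}\label{A}
Let $(X,T)$ have finite entropy and the small boundary property. Let $\varphi\colon\M(X)\to(0,\infty)$ be bounded, affine and lower semicontinuous, for instance $\varphi(\nu)=\int u\,d\nu$ with $u>0$ continuous. Then there is a factor map $\pi\colon(X,T)\to(Y,S)$ with the following properties.
\begin{enumerate}
\item $\pi_*\colon\M(X)\to\M(Y)$ is an affine homeomorphism.
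\item For every ergodic $\nu\in\M(X)$,
$$h(\pi_*\nu)=\min\{h(\nu),\varphi(\nu)\}.$$
\item $\pi$ is a measure-theoretic isomorphism for every ergodic $\nu$ with $h(\nu)<\varphi(\nu)$. Given countably many ergodic measures with $h(\nu)=\varphi(\nu)$, we can choose $\pi$ to be an isomorphism for these as well.
\end{enumerate}
If $X$ is zero-dimensional, then $Y$ can be chosen zero-dimensional.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $(X,T)$ have finite entropy and the small boundary property.
\begin{enumerate}
\item Let $c>0$, and let $K$ be a nonempty closed face of $\M(X)$ whose ergodic measures have entropy at least $c$. Then there is a factor map $\pi\colon X\to Y$ such that $\htop(Y)=c$ and $\pi_*$ maps $K$ bijectively onto the set of measures of maximal entropy of $Y$.
\item For every ergodic $\mu$ with $h(\mu)>0$ there is a factor map $\pi\colon X\to Y$ such that $\pi$ is an isomorphism for $\mu$, and $\pi_*\mu$ is the unique measure of maximal entropy of $Y$.
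\item All factors of $(X,T)$ with positive entropy are intrinsically ergodic if and only if $(X,T)$ has at most one ergodic measure of positive entropy.
\end{enumerate}
\end{maintheorem}

The last theorem treats Thomsen's problem without the restriction to subshifts.

\begin{maintheorem}\label{C}
Let $\Sigma$ be a one-sided $\beta$-shift, or a one-sided $(-\beta)$-shift satisfying \eqref{SY}.
\begin{enumerate}
\item Every entropy-expansive factor of $\Sigma$ with positive entropy is intrinsically ergodic. The same holds for the coding space of every covering piecewise expanding interval map (see \S7 for definitions).
\item Let $0<c<\log\beta$. Every metrizable Choquet simplex, and also the empty set, is affinely homeomorphic to the set of measures of maximal entropy of a zero-dimensional factor of $\Sigma$ with entropy $c$. Every ergodic automorphism of a Lebesgue space with entropy $c$ is isomorphic to the natural extension of the unique measure of maximal entropy of such a factor.
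\end{enumerate}
\end{maintheorem}

\begin{rem}
Take a constant $\varphi=c<\htop(X)$ in Theorem \ref{A}. That some factor has entropy $c$ is the kind of conclusion found in \cite{SW,L1,MP}. Here, in addition, a single continuous map keeps every ergodic measure of entropy less than $c$ intact, and sends all other ergodic measures to distinct measures of maximal entropy. As far as we know, this is new even for the full shift. Theorem \ref{C}(1) shows that $Y$ cannot in general be expansive. We do not know whether the small boundary property can be omitted.
\end{rem}

\begin{rem}
Theorem \ref{B} is a counterpart of the theorems of Israel and Phelps \cite{IP} and Jenkinson \cite{J}, which select given ergodic measures by choosing a continuous potential. Here the potential is zero and the factor is chosen. For instance, the volume of a conservative $C^2$ Anosov diffeomorphism becomes the unique measure of maximal entropy under a factor map which is injective on a set of full volume. A non-expansive system with specification and uncountably many ergodic measures of maximal entropy appears in recent work of Wang \cite{Wa}.
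\end{rem}

\begin{rem}
The proof of Theorem \ref{A} uses three known devices: staircase functions as in \cite{SW,L1}, Krieger's markers \cite{K2}, and the allocation of space in marker blocks according to an affine function, as in the theory of symbolic extensions \cite{BD}. The new ingredient is a rule for this allocation which leads to a zero--one law for every ergodic measure (see Remark \ref{idea}).
\end{rem}

\section{Preliminaries}

Until the end of \S6, $(X,T)$ is as in Theorem \ref{A} and $\M=\M(X)$. For any factor map $\pi\colon X\to Y$, the map $\pi_*$ is onto $\M(Y)$, and each ergodic measure on $Y$ has an ergodic lift. The set $\M$ is a metrizable Choquet simplex. We use the following facts; the first is Edwards' separation theorem.

\begin{thm}[\cite{E}, {\cite[Chapters I and II]{Al}}]\label{simplex}
\ 
\begin{enumerate}
\item If $p\colon\M\to\mathbb R$ is convex and upper semicontinuous, $q\colon\M\to\mathbb R$ is concave and lower semicontinuous, and $p\le q$, then $p\le b\le q$ for some continuous affine $b$.
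\item Every lower semicontinuous affine function on $\M$ is the pointwise limit of an increasing sequence of continuous affine functions.
\item Every closed face of $\M$ is the zero set of a nonnegative continuous affine function.
\item Every continuous affine function on $\M$ is a uniform limit of functions $\nu\mapsto\int v\,d\nu$ with $v\in C(X)$.
\end{enumerate}
\end{thm}

An \emph{observable} is a Borel map $\xi$ from $X$ to a compact metric space whose distribution under each $\nu\in\M$ is purely atomic and has finite Shannon entropy $H_\nu(\xi)$. Finite partitions are regarded as observables. We write $\xi\vee\eta=(\xi,\eta)$ and $\xi^m=(\xi,\xi\circ T,\dots,\xi\circ T^{m-1})$, and set
$$h_\nu(\xi)=\inf_m\frac1mH_\nu(\xi^m),\qquad
h_\nu(\eta\mid\xi)=\inf_m\frac1mH_\nu(\eta^m\mid\xi^m).$$
Both infima are limits, and $h_\nu(\eta\mid\xi)=h_\nu(\xi\vee\eta)-h_\nu(\xi)$. This quantity is subadditive in $\eta$ and is at most $h_\nu(\eta)$.

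\section{Small boundaries}

Let $\A$ be the algebra of Borel sets whose boundaries are null for all $\nu\in\M$. If $X$ is zero-dimensional, let $\A$ instead be the algebra of clopen sets. In both cases $\A$ is $T$-invariant and has the following properties.
\begin{enumerate}[(S1)]
\item If probability measures $\lambda_i$ converge weakly to $\lambda\in\M$, then $\lambda_i(A)\to\lambda(A)$ for all $A\in\A$.
\item If $C\subset V$ with $C$ closed and $V$ open, then $C\subset U\subset\overline U\subset V$ for some open $U\in\A$.
\item If $A\in\A$ and $\kappa>0$, then $\partial A$ has an open neighbourhood $V$ with $\nu(V)\le\kappa$ for all $\nu\in\M$.
\end{enumerate}
For (S3), note that the measures of shrinking closed neighbourhoods of $\partial A$ are upper semicontinuous functions on the compact set $\M$ which decrease to $0$.

\begin{defi}
An observable is \emph{simple} if it takes finitely many values and its level sets belong to $\A$. It is \emph{tame} if it is a limit of simple observables in the pseudometric
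$$D(\xi,\eta)=\sup_{\nu\in\M}\bigl(H_\nu(\xi\mid\eta)+H_\nu(\eta\mid\xi)\bigr).$$
\end{defi}

Finite joins and $D$-limits of tame observables are tame. For tame $\xi$,
\begin{itemize}
\item $\nu\mapsto H_\nu(\xi^m)$ is continuous and concave on $\M$;
\item $\nu\mapsto h_\nu(\xi)$ is upper semicontinuous and affine on $\M$.
\end{itemize}
For simple $\xi$ this follows from (S1), and it extends to tame $\xi$ because $|H_\nu(\xi^m)-H_\nu(\eta^m)|\le mD(\xi,\eta)$.

The next proposition replaces a partition by a continuous function at a small cost in entropy.

\begin{prop}\label{stair}
Let $\eta$ be simple and $\eps>0$. There are a continuous tame observable $f$ and a Borel map $\Phi$ such that, for every $\nu\in\M$, we have $\eta=\Phi\circ f$ $\nu$-almost everywhere and $H_\nu(f\mid\eta)\le\eps$.
\end{prop}

\begin{proof}
If $X$ is zero-dimensional, we take $f=\eta$. In general we use three steps. All estimates are uniform in $\nu\in\M$.

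\smallskip\noindent
(\emph{Step} 1) Let $g\colon X\to[0,1]$ be continuous, $i\ge1$ and $\kappa>0$. We claim that there is a continuous $g'\colon X\to[0,1]$ such that
$$\|g'-g\|_\infty\le2^{-i},\qquad g'=g\text{ on }\{g\in2^{-i}\mathbb Z\},\qquad \nu(g'\notin2^{-i}\mathbb Z)\le\kappa.$$
For $0\le j<2^i$, use (S2) to choose $U_j\in\A$ with
$$\{g\ge(j+1)2^{-i}\}\subset U_j\subset\overline{U_j}\subset\{g>j2^{-i}\}.$$
By (S3) and Urysohn's lemma, there is a continuous $\chi_j\colon X\to[0,1]$ which is $1$ on $\overline{U_j}$, is $0$ on $\{g\le j2^{-i}\}$, and satisfies $\nu(0<\chi_j<1)\le2^{-i}\kappa$. Then $g'=2^{-i}\sum_j\chi_j$ has the three properties.

\smallskip\noindent
(\emph{Step} 2) Let $A\in\A$ and $\eps'>0$. We construct a continuous tame $g\colon X\to[0,1]$ with $\nu(g\ne1_A)\le\eps'$ and $H_\nu(g\mid1_A)\le\eps'$.

Let $0<\kappa\le1/2$ and $\kappa_i=4^{-i}\kappa$. By (S3) there is a continuous $g_0\colon X\to[0,1]$ with $\nu(g_0\ne1_A)\le\kappa$. Obtain $g_i$ from $g_{i-1}$ by Step 1 with parameters $i$ and $\kappa_i$. The $g_i$ converge uniformly to a function $g$, and $g=g_i$ on $\{g_i\in2^{-i}\mathbb Z\}$. Hence
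$$\nu(g\ne1_A)\le\kappa,\qquad\nu(g\notin2^{-i}\mathbb Z)\le\kappa_i\quad(i\ge0).$$
Let $\rho_i$ equal $g$ where $g\notin2^{-i}\mathbb Z$, and a new symbol $*$ elsewhere. For $l\ge1$, at most $2^l$ values of $g$ have denominator exactly $2^l$, and their total mass is at most $\kappa_{l-1}$. Thus
$$H_\nu(\rho_i)\le e_i:=\kappa_i+\sum_{l>i}\kappa_{l-1}\log\frac{2^l}{\kappa_{l-1}}.$$
We have $e_i\to0$ as $i\to\infty$, and $e_0\to0$ as $\kappa\to0$.

By (S2) there is a simple $\zeta_i$ with values in $2^{-i}\mathbb Z\cap[0,1]$ which equals $g$ on $\{g\in2^{-i}\mathbb Z\}$. Since $\zeta_i$ and $\rho_i$ determine $g$, we get $D(g,\zeta_i)\le e_i+\kappa_i\log(2^i+1)\to0$. So $g$ is tame. Also $g$ is determined by $1_A$, $\rho_0$ and the indicator of $\{g\ne1_A\}$. So $H_\nu(g\mid1_A)\le\eps'$ if $\kappa$ is small.

\smallskip\noindent
(\emph{Step} 3) Let $\eta$ have $N$ level sets. For each level set $A$ and each $l\ge1$, let $g_{A,l}$ be given by Step 2 with $\eps'=2^{-l}\eps/N$. Put $f=(g_{A,l})_{A,l}$. By the Borel--Cantelli lemma, almost everywhere $g_{A,l}=1_A$ for all large $l$. This defines $\Phi$, and shows that $f$ has purely atomic distribution. Moreover $H_\nu(f\mid\eta)\le\sum_{A,l}H_\nu(g_{A,l}\mid1_A)\le\eps$. Finally, $f$ is the $D$-limit of the tame observables $\eta\vee(g_{A,l})_{A,\,l\le n}$ as $n\to\infty$.
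\end{proof}

\section{Almost invariant sets}

For a Borel set $F$ we put $\Delta_\nu(F)=\nu(F\triangle T^{-1}F)$. This is subadditive under unions, intersections and differences. For a finite partition $Q$, let $Q_F$ be the observable which equals $Q$ on $F$ and $*$ outside $F$. We first estimate the entropy needed to observe $Q$ on an almost invariant set.

\begin{lem}\label{cost}
Let $Q$ be a simple partition and $\eps>0$.
\begin{enumerate}
\item There is $\delta>0$ such that, for all $\nu\in\M$ and all Borel $F$ with $\Delta_\nu(F)\le\delta$,
$$h_\nu(1_F)\le\eps,\qquad h_\nu(Q_F)\le(\htop(X)+1)\,\nu(F)+\eps.$$
\item For each ergodic $\mu$ and each observable $\xi$ there is $\delta>0$ such that, for all Borel $F$ with $\Delta_\mu(F)\le\delta$,
$$h_\mu(Q_F\mid\xi)\le\bigl(h(\mu)-h_\mu(\xi)\bigr)\mu(F)+\eps.$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\ge(4\log2)/\eps$. Outside a set of measure at most $m\Delta_\nu(F)$, the function $1_F$ is constant on $x,Tx,\dots,T^{m-1}x$, and there $(Q^m)_F$ determines $(Q_F)^m$. By Fano's inequality, $H_\nu((Q_F)^m\mid(Q^m)_F)\le\eps/4$ when $\delta$ is small in terms of $m$ and $\#Q$. Let $\nu_F$ be the normalized restriction of $\nu$ to $F$. Conditioning on $1_F$ gives
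\begin{equation}\label{cost-eq}
h_\nu(Q_F\mid\xi)\le\nu(F)\,\frac1mH_{\nu_F}(Q^m\mid\xi^m)+\frac\eps2.
\end{equation}
For the trivial partition and constant $\xi$ this is the bound on $h_\nu(1_F)$. The other two bounds follow from \eqref{cost-eq} if $\nu(F)\log\#Q\le\eps/2$. So we may assume that $\nu(F)$ is bounded away from $0$. Then $T_*\nu_F-\nu_F\to0$ in total variation as $\delta\to0$.

(1) Along $m=2^j$, the continuous functions $\lambda\mapsto H_\lambda(Q^m)/m$ on $\M$ decrease to $h_\lambda(Q)\le\htop(X)$. By compactness we can choose $m$ so that $H_\lambda(Q^m)/m<\htop(X)+1$ for all $\lambda\in\M$. Every weak limit of measures $\nu_F$ with $\delta\to0$ belongs to $\M$. By (S1), the same inequality holds for $\nu_F$ when $\delta$ is small. Now use \eqref{cost-eq} with constant $\xi$.

(2) We have $h_\mu(Q\mid\xi)\le h(\mu)-h_\mu(\xi)$. Choose $m$, and then a finite-valued function $\zeta$ of $\xi^m$, such that
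$$\frac1mH_\mu(Q^m\mid\zeta)<h(\mu)-h_\mu(\xi)+\frac\eps2.$$
The densities $d\mu_F/d\mu$ are uniformly bounded. As $\delta\to0$, their weak limits in $L^2(\mu)$ are invariant, and so equal $1$. Hence $\mu_F(A)\to\mu(A)$ for every Borel set $A$, and the last inequality holds for $\mu_F$ when $\delta$ is small. Since $H_{\mu_F}(Q^m\mid\xi^m)\le H_{\mu_F}(Q^m\mid\zeta)$, the claim follows from \eqref{cost-eq}.
\end{proof}

Next we construct an almost invariant set $E$ whose measure is comparable to a given affine function. This is impossible near short periodic orbits. There we use a second set $Z$, on which observing $Q$ costs almost nothing.

\begin{prop}\label{window}
Let $Q$ be a simple partition, $a\colon\M\to[0,1]$ a continuous affine function, and $\eps,\delta>0$. There are an integer $n\ge2/\delta$, sets $B,E,Z\in\A$ and a simple observable $\omega$ such that the following hold for all $\nu\in\M$.
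\begin{enumerate}
\item $\Delta_\nu(E)\le\delta$ and $\Delta_\nu(Z)\le\delta$.
\item $\frac12a(\nu)-\nu(Z)-\eps\le\nu(E)\le a(\nu)+\eps$.
\item $h_\nu(Q_Z)\le\eps$ and $h_\nu(\omega)\le\eps$.
\item $X\setminus Z=\bigcup_{|i|<n}T^iB$. Outside $B$ we have $\omega=*$. For $x\in B$, $\omega(x)$ lists the number of visits of $x,Tx,\dots,T^{n-1}x$ to each atom of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{simplex}(4), there is $v\in C(X)$ with $|\int v\,d\nu-a(\nu)|\le\eps/8$ on $\M$. A long Birkhoff average of $v$ has the same integrals and takes values in $[-\eps/4,1+\eps/4]$. Truncating it and approximating uniformly, we find a simple $u\colon X\to[0,1]$ with $|\int u\,d\nu-a(\nu)|\le\eps/2$ on $\M$.

Let $n$ be large, and choose $m$ with $\log(n(\#Q)^n)\le m\eps/2$. Let $V$ be the interior of the set of points whose $Q$-itinerary on the time interval $[-m,m]$ has a period less than $n$. Periodic orbits do not meet the boundaries of the atoms of $Q$, so $V$ contains all points of period less than $n$. Hence the compact set $X\setminus V$ is covered by sets $U_1,\dots,U_s\in\A$ with $U_l\cap T^iU_l=\emptyset$ for $0<i<n$. Put
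$$B^{(0)}=\emptyset,\qquad B^{(l)}=B^{(l-1)}\cup\Bigl(U_l\setminus\bigcup_{|i|<n}T^iB^{(l-1)}\Bigr),\qquad B=B^{(s)}.$$
Then $B\cap T^iB=\emptyset$ for $0<i<n$, so $\nu(B)\le1/n$. Define $Z$ and $\omega$ by (4), and note that $Z\subset V$. For $x\in B$ put
$$t(x)=\Bigl\lfloor\frac12\sum_{|i|<n}u(T^ix)\Bigr\rfloor<n,\qquad E=\{T^ix:x\in B,\ 0\le i<t(x)\}.$$

Along an orbit, each entry into $E$ occurs in $B$, and each exit from $Z$ occurs in $T^{1-n}B$. So $\Delta_\nu(E)$ and $\Delta_\nu(Z)$ are at most $2/n$, which gives (1).

We have $\nu(E)=\int_Bt\,d\nu$ and $1_{X\setminus Z}\le\sum_{|i|<n}1_{T^iB}\le2$. Therefore
$$\frac12\int_{X\setminus Z}u\,d\nu-\frac1n\le\nu(E)\le\int u\,d\nu,$$
which gives (2) for large $n$.

If one of $x,\dots,T^{m-1}x$ lies in $Z$, then the word $Q^m(x)$ has a period less than $n$. There are at most $n(\#Q)^n$ such words. Thus $h_\nu(Q_Z)\le h_\nu(1_Z)+\eps/2$, and $h_\nu(1_Z)\le\eps/2$ for large $n$ by Lemma \ref{cost}(1). Finally, $H_\nu(\omega)\le H_\nu(1_B)+\frac{\#Q}n\log(n+1)$, which tends to $0$ uniformly in $\nu$. This gives (3).
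\end{proof}

\section{Proof of Theorem \ref{A}}

By Theorem \ref{simplex}(2), there are continuous affine functions $\varphi_1\le\varphi_2\le\cdots$ converging to $\varphi$. By compactness we may assume that $\gamma:=\min\varphi_1>0$. Set
$$L=\htop(X)+1+\sup\varphi,\qquad\eps_k=\frac{4^{-k}\gamma}{L+4},\qquad r_j=5\sum_{i\ge j}\eps_i\le\frac{4^{1-j}\gamma}3.$$
Fix simple partitions $Q_1,Q_2,\dots$, each refining the previous one, whose diameters tend to $0$. Let $\mu_1,\mu_2,\dots$ be the given ergodic measures with $h=\varphi$, if there are any.

\medskip\noindent
(\emph{Step} 1) \emph{The construction.}
We define continuous tame observables $\xi_k$ and sets $E_k\in\A$ by induction. Write $F_{j,k}=\bigcup_{j\le i<k}E_i$. For all $\nu\in\M$ and $1\le j\le k$ we will have
\begin{align}
h_\nu(\xi_k)&\le\varphi_k(\nu)-4^{1-k}\gamma,\label{I1}\\
h_\nu(\xi_k)&\le h_\nu(\xi_j)+L\nu(F_{j,k})+r_j.\label{I2}
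\end{align}
Both hold for $k=1$ if $\xi_1$ is constant.

Suppose that $\xi_1,\dots,\xi_k$ and $E_1,\dots,E_{k-1}$ are given. The function
$$U_k(\nu)=\min_{1\le j\le k}\Bigl(\frac1kH_\nu(\xi_j^k)+L\nu(F_{j,k})+r_j\Bigr)$$
is continuous and concave on $\M$. By \eqref{I1} and \eqref{I2}, the upper semicontinuous affine function $\nu\mapsto h_\nu(\xi_k)$ lies below $\min\{U_k,\varphi_k\}$. Theorem \ref{simplex}(1) gives a continuous affine $b_k$ with
\begin{equation}\label{bk}
h_\nu(\xi_k)\le b_k(\nu)\le\min\{U_k(\nu),\varphi_k(\nu)\}\qquad(\nu\in\M).
\end{equation}
Put $a_k=(\varphi_k-b_k)/(2L)$, so that $0\le a_k\le1$.

Choose $\delta_k>0$, with $\delta_k\le\delta_{k-1}/2$ if $k>1$, so small that $2\delta_k$ serves as $\delta$ in Lemma \ref{cost} for $Q_k$ and $\eps_k$. We require this for part (1) of the lemma, and for part (2) with all pairs $(\mu_s,\xi_j)$ such that $s,j\le k$. Apply Proposition \ref{window} to $Q_k,a_k,\eps_k,\delta_k$ to obtain $n_k,B_k,E_k,Z_k,\omega_k$. Let
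$$\eta_k=(Q_k)_{E_k}\vee(Q_k)_{Z_k}\vee\omega_k.$$
Let $f_k$ be given by Proposition \ref{stair} for $\eta_k$ and $\eps_k$, and put $\xi_{k+1}=\xi_k\vee f_k$.

\medskip\noindent
(\emph{Step} 2) \emph{The inequalities \eqref{I1} and \eqref{I2} hold for $k+1$.}
By Lemma \ref{cost}(1), Proposition \ref{window} and \eqref{bk},
\begin{align*}
h_\nu(\xi_{k+1})&\le h_\nu(\xi_k)+L\nu(E_k)+4\eps_k\\
&\le h_\nu(\xi_k)+\tfrac12\bigl(\varphi_k(\nu)-h_\nu(\xi_k)\bigr)+(L+4)\eps_k\\
&\le\varphi_k(\nu)-2\cdot4^{-k}\gamma+4^{-k}\gamma.
\end{align*}
Since $\varphi_k\le\varphi_{k+1}$, this is \eqref{I1}.

The inequality \eqref{I2} is trivial for $j=k+1$. For $j\le i\le k$ put $G_i=E_i\setminus\bigcup_{i<l\le k}E_l$. These sets partition $F_{j,k+1}$, and $\Delta_\nu(G_i)\le\sum_{l=i}^k\delta_l\le2\delta_i$. Because $Q_l$ refines $Q_i$ for $l\ge i$, the observable $(Q_i)_{E_i}$ is determined by $1_{E_i}$ and the observables $(Q_l)_{G_l}$ with $i\le l\le k$. Each of
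$$h_\nu(1_{E_i}),\qquad h_\nu((Q_i)_{Z_i}),\qquad h_\nu(\omega_i),\qquad H_\nu(f_i\mid\eta_i)$$
is at most $\eps_i$. Hence
\begin{equation}\label{split}
h_\nu(\xi_{k+1})\le h_\nu(\xi_j)+\sum_{i=j}^k\Bigl(h_\nu\bigl((Q_i)_{G_i}\mid\xi_j\bigr)+4\eps_i\Bigr).
\end{equation}
Lemma \ref{cost}(1) now gives \eqref{I2}, and the induction is complete.

If we use Lemma \ref{cost}(2) in \eqref{split} instead, we obtain, for $\mu=\mu_s$ and $s\le j\le k$,
\begin{equation}\label{I3}
h_\mu(\xi_k)\le h_\mu(\xi_j)+\bigl(h(\mu)-h_\mu(\xi_j)\bigr)\mu(F_{j,k})+r_j.
\end{equation}

\medskip\noindent
(\emph{Step} 3) \emph{The factor.}
Define $\pi(x)=(f_k(T^nx))_{k\ge1,\,n\in\mathbb Z}$ and $Y=\pi(X)$, and let $S$ be the shift in $n$. Then $\pi$ is a factor map. If $X$ is zero-dimensional, each $f_k$ takes finitely many values, so $Y$ is zero-dimensional. By the Kolmogorov--Sinai theorem and \eqref{I1},
\begin{equation}\label{upper}
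h(\pi_*\nu)=\lim_{k\to\infty}h_\nu(\xi_k)\le\varphi(\nu).
\end{equation}

Let $F_j=\bigcup_{k\ge j}(E_k\cup Z_k)$ and $G=\bigcap_jF_j$. Since $\Delta_\nu(F_j)\le4\delta_j\to0$, we have $\Delta_\nu(G)=0$. So an ergodic $\nu$ falls into one of two cases.

\smallskip\noindent
(\emph{Case} 1) $\nu(G)=1$.
For every atom $A$ of every $Q_i$,
\begin{equation}\label{decode}
A=\bigcup_{k\ge i}A\cap(E_k\cup Z_k)\pmod\nu.
\end{equation}
The $k$-th set on the right is determined by $\eta_k$, and hence almost everywhere by $f_k$. The $Q_i$ generate the Borel $\sigma$-algebra, so $\pi$ is an isomorphism for $\nu$. By \eqref{upper}, $h(\pi_*\nu)=h(\nu)\le\varphi(\nu)$.

\smallskip\noindent
(\emph{Case} 2) $\nu(G)=0$.
Now $\nu(F_j)\to0$. In particular $\nu(E_k)\to0$ and $\nu(Z_k)\to0$. By Proposition \ref{window}(2), $a_k(\nu)\to0$, that is, $b_k(\nu)\to\varphi(\nu)$. Fix $j$ and let $k\to\infty$ in $b_k(\nu)\le U_k(\nu)$. We get
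$$\varphi(\nu)\le h_\nu(\xi_j)+L\nu(F_j)+r_j.$$
Letting $j\to\infty$ and using \eqref{upper}, we obtain $\varphi(\nu)=h(\pi_*\nu)\le h(\nu)$.

\smallskip
This proves (2). It also proves the first part of (3), since Case 2 cannot occur if $h(\nu)<\varphi(\nu)$.

Suppose that $\mu=\mu_s$ falls into Case 2. Choose $j\ge s$ with $\mu(F_j)\le1/3$. By \eqref{I1}, the number $g=\varphi(\mu)-h_\mu(\xi_j)$ is at least $4^{1-j}\gamma$, so $r_j\le g/3$. Since $h(\mu)=\varphi(\mu)$, the inequality \eqref{I3} gives $h(\pi_*\mu)\le\varphi(\mu)-g/3$. This contradicts Case 2, and (3) is proved.

\medskip\noindent
(\emph{Step} 4) \emph{Injectivity of $\pi_*$.}
Let $\nu,\nu'$ be ergodic with $\pi_*\nu=\pi_*\nu'$. The map $\Phi$ in Proposition \ref{stair} does not depend on the measure. So the array $(\eta_k\circ T^n)_{k,n}$ has the same distribution under $\nu$ and $\nu'$. In particular $\nu(G)=\nu'(G)$. Let $A$ be an atom of some $Q_i$. In Case 1, \eqref{decode} shows that $\nu(A)=\nu'(A)$.

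In Case 2, almost every $x$ lies outside $Z_k$ for all large $k$. For such $k\ge i$, let $l\in(-n_k,n_k)$ be the least integer with $T^lx\in B_k$. Let $p_k(x)$ be the frequency of visits to $A$ during the times $l,\dots,l+n_k-1$. By Proposition \ref{window}(4), $p_k$ is a function of the array. Since $n_k\to\infty$, Birkhoff's theorem for $T$ and $T^{-1}$ shows that $p_k\to\nu(A)$ almost everywhere for $\nu$, and $p_k\to\nu'(A)$ almost everywhere for $\nu'$. Again $\nu(A)=\nu'(A)$.

Thus $\nu=\nu'$. By uniqueness of the ergodic decomposition, $\pi_*$ is injective on $\M$. It is also continuous, affine and onto, which proves (1). \qed

\begin{rem}\label{idea}
At stage $k$, the function $b_k$ estimates the entropy which has been used so far. Since $b_k$ must be continuous and entropy is only upper semicontinuous, the estimate is in general far too large for some measures at every stage. The minimum over $j$ in $U_k$ is what handles this. For a fixed ergodic measure, either the late stages reveal almost every point, or they reveal so little that an estimate based on an early stage becomes accurate.
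\end{rem}

\begin{rem}
For a subshift with continuous entropy function, Theorem \ref{A} describes all strictly positive functions of the form $\nu\mapsto h(\pi_*\nu)$. They are exactly the lower semicontinuous affine functions $\varphi$ with $0<\varphi\le h$. Sufficiency follows from the theorem and the ergodic decomposition. For necessity, let $Q$ be the partition by the zeroth coordinate. Then $h(\nu)-h(\pi_*\nu)$ is the infimum of $-\frac1m\int\log p(Q^m(x)\mid\pi x)\,d\nu(x)$ over all $m$ and all positive probability vectors $p(\cdot\mid y)$ depending continuously on $y$. So it is upper semicontinuous.
\end{rem}

\section{Proof of Theorem \ref{B}}

\noindent
(1) By Theorem \ref{simplex}(3), there is a continuous affine $\psi\colon\M\to[0,c/2]$ with zero set $K$. Apply Theorem \ref{A} to $\varphi=c-\psi$. For ergodic $\nu$ we have $h(\pi_*\nu)\le c$, with equality if and only if $\nu\in K$. A measure lies in $K$ if and only if almost all its ergodic components do. By the variational principle and the ergodic decomposition, $\htop(Y)=c$ and the measures of maximal entropy of $Y$ form the set $\pi_*K$.

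\medskip\noindent
(2) Take $K=\{\mu\}$ and $c=h(\mu)$ in the proof of (1). Then $h(\mu)=\varphi(\mu)$, so Theorem \ref{A}(3) allows us to make $\pi$ an isomorphism for $\mu$.

\medskip\noindent
(3) Suppose that $\mu_1\ne\mu_2$ are ergodic measures of positive entropy. The segment joining them is a closed face. By (1) with $c=\min\{h(\mu_1),h(\mu_2)\}$, some factor of positive entropy has exactly two ergodic measures of maximal entropy.

Conversely, suppose that $X$ has at most one ergodic measure of positive entropy, and let $Y$ be a factor of positive entropy. An ergodic measure of positive entropy on $Y$ lifts to such a measure on $X$. So $Y$ has exactly one ergodic measure of positive entropy, and by the variational principle it is the unique measure of maximal entropy. \qed

\section{Proof of Theorem \ref{C}}

Let $(I_a)_{a\in A}$ be finitely many disjoint open intervals covering all but finitely many points of $[0,1]$. Let $T\colon[0,1]\to[0,1]$ be continuous and monotone on each $I_a$. We call $T$ \emph{piecewise expanding} if $|Tx-Ty|\ge|x-y|$ on each $I_a$. We call it \emph{covering} if, for every open interval $J$, some finite union $\bigcup_{i\le N}T^iJ$ is dense. For a word $w$ of length $n$, put $I_w=\bigcap_{i=1}^nT^{1-i}I_{w_i}$. The \emph{coding space} is the one-sided subshift $\Sigma$ with language $\mathcal L=\{w:I_w\ne\emptyset\}$. The $\beta$-shifts are of this form. So are the $(-\beta)$-shifts satisfying \eqref{SY}, by \cite[Theorem 2.2]{LS} and \cite[\S5]{SY}.

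A continuous map $S\colon Y\to Y$ is \emph{entropy-expansive} if, for some $\eps_0>0$, all sets $\{z:d(S^nz,S^ny)\le\eps_0\text{ for all }n\ge0\}$ have zero topological entropy. Subshifts are examples. Put $d_n=\max_{0\le i<n}d(S^i\cdot,S^i\cdot)$. An entropy-expansive map has a measure of maximal entropy, and
\begin{equation}\label{hexp}
H_\nu(P)\ge n\,h(\nu)
\end{equation}
for every ergodic $\nu$ and every finite partition $P$ whose atoms have $d_n$-diameter at most $\eps_0$. See \cite{Bo1}; in arbitrary dimension, \eqref{hexp} follows from \cite[Proposition 2.2]{Bo1}, the Shannon--McMillan--Breiman theorem and Katok's entropy formula \cite{Ka}.

The following lemma is a version of \cite[Theorem B]{SY} for all these maps. Its proof goes back to Hofbauer \cite{H}.

\begin{lem}\label{decomp}
Let $T$ be covering and piecewise expanding, and let $\eps>0$. There are $\mathcal G,\mathcal C\subset\mathcal L$ and $\tau\in\mathbb N$ such that
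\begin{enumerate}[(I)]
\item every word of $\mathcal L$ has the form $uv$ with $u\in\mathcal G$ and $v\in\mathcal C$;
\item if $u\in\mathcal G$ and $v\in\mathcal L$, then $uwv\in\mathcal L$ for some $w$ with $|w|\le\tau$;
\item the number of words of length $j$ in $\mathcal C$ is $O(e^{\eps j})$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m$, and let $\delta$ be the least length of a nonempty $I_w$ with $|w|=m$. Put $D_u=T^{|u|}I_u$, with $D_u=(0,1)$ for the empty word, and let $\mathcal G=\{u:|D_u|\ge\delta\}$. Each such $D_u$ contains one of finitely many fixed intervals. So the covering property gives (II).

Write each word as $uv$, where $u$ is its longest prefix in $\mathcal G$, and let $\mathcal C$ consist of the resulting words $v$. For $1\le i\le|v|$, the interval $J_i=D_{uv_1\cdots v_{i-1}}\cap I_{v_i}$ is mapped onto $D_{uv_1\cdots v_i}$, so $|J_i|<\delta$. Call $i$ a cut if $J_i\ne D_{uv_1\cdots v_{i-1}}$. The index $1$ is a cut.

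At a cut, $J_i$ shares an endpoint with $I_{v_i}$. Hence it lies in a single $I_w$ with $|w|=m$, and the next cut is at least $m$ steps later. Until the next cut, $v$ follows the one-sided itinerary of that endpoint. There are at most $2\#A$ such itineraries. So $\mathcal C$ has at most $(2m\#A+1)^{\lceil j/m\rceil}$ words of length $j$, and (III) holds for large $m$.
\end{proof}

\noindent
\emph{Proof of} (1).
We adapt Bowen's counting method \cite{Bo2}. Moving the point at which two typical words are joined is an idea used by Pavlov \cite{P}. Entropy-expansivity is combined with specification, for flows, in \cite{LWW}.

Let $\pi\colon\Sigma\to Y$ be a factor map onto an entropy-expansive system with $h=\htop(Y)>0$. Apply Lemma \ref{decomp} with $\eps=h/2$.

\smallskip\noindent
(\emph{Step} 1) Fix $r>0$, and choose $M$ so that the image $\pi[w]$ of each cylinder of length $M$ has diameter at most $r/4$. Call two words $u,u'$ of length $l+M$ \emph{far} if $d_l(y,y')>r$ for some $y\in\pi[u]$ and $y'\in\pi[u']$. In that case $d_l(y,y')>r/2$ for all such $y,y'$.

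Consider $g$ pairwise far words of length $l+M$ in $\mathcal G$. By (II), any $k$ of them can be joined, working from right to left. At least $g^k(\tau+1)^{-k}$ of these $k$-tuples are joined with the same gap lengths. They give a $(k(l+M+\tau),r/2)$-separated set in $Y$. Letting $k\to\infty$, we get $g\le(\tau+1)e^{(l+M+\tau)h}$.

For each $l$, choose a maximal family $\mathcal N_l$ of pairwise far words of length $l+M$ in $\mathcal G$. To each $u\in\mathcal G$ of that length, assign a word $N(u)\in\mathcal N_l$ which is not far from $u$. Let $w=uv\in\mathcal L$ have length $n+M$, with $u,v$ as in (I) and $|v|=j$. If $j\le n$, the \emph{code} of $w$ consists of $j$, $N(u)$ and the last $M+j$ letters of $w$. If $j>n$, it consists of $j$ and $w$.

The union of the sets $\pi[w]$ with a given code has $d_n$-diameter at most $2r$. By (III) and the bound on $g$, the number of codes with a given $j$ is $O(e^{nh-jh/2})$. So there are at most $K_re^{nh}$ codes in all. Here and in the last bound, the constants do not depend on $n$, $j$ or the choice of the $\mathcal N_l$. In particular, for every $r>0$,
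\begin{equation}\label{sep}
\text{every $(n,2r)$-separated subset of $Y$ has at most $K_re^{nh}$ points.}
\end{equation}

\smallskip\noindent
(\emph{Step} 2) Suppose that $\nu_0\ne\nu_1$ are ergodic measures of maximal entropy. Choose $\psi\in C(Y)$ with $\int\psi\,d\nu_s=s$ for $s=0,1$. Fix $r\le\eps_0/2$ so that $|\psi(y)-\psi(y')|\le1/2$ whenever $d(y,y')\le r$. Fix an integer $q$, and let $p$ be large. By Birkhoff's theorem, the set
$$Y_s=\Bigl\{y:\Bigl|\sum_{i<l}\psi(S^iy)-sl\Bigr|\le\frac p{20}\text{ for all }l\le qp\Bigr\}$$
satisfies $\nu_s(Y_s)\ge1/2$. Call a word $w$ \emph{$s$-typical} if $\pi[w]$ meets $Y_s$.

Fix $s$ and $n\in[p,qp]$. In Step 1, choose each $\mathcal N_l$ to contain a maximal pairwise far family of $s$-typical words of $\mathcal G$, and choose $N(u)$ to be $s$-typical whenever $u$ is. Let $R$ be the number of codes of $s$-typical words of length $n+M$. Make the sets belonging to the codes disjoint, starting with these $R$ codes. The first $R$ atoms have total measure $\theta\ge1/2$. By \eqref{hexp},
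$$nh\le\log2+\theta\log R+(1-\theta)\log(K_re^{nh}).$$
Hence $R\ge e^{nh}/(4K_r)$. For a suitable $J$, at most $e^{nh}/(8K_r)$ codes have $j>J$. So for some $j\le J$, the family $\mathcal N_{n-j}$ contains at least $c_0e^{nh}$ words which are $s$-typical. The constants $J$ and $c_0>0$ do not depend on $p$, $q$ or $n$.

\smallskip\noindent
(\emph{Step} 3) For $0<i<q$, use (II) to join the $0$-typical words obtained for $n=ip$ to the $1$-typical words obtained for $n=(q-i)p$. Keep the pairs with the most common gap length, and choose a point in the image of each resulting cylinder. This gives a $(qp+M+\tau,r/2)$-separated set $W_i$ with at least $c_0^2e^{qph}/(\tau+1)$ points.

Let $i<i'$, and consider the sum of $\psi$ over the times in $[ip,(i+1)p)$. Since $\psi\circ\pi$ is uniformly continuous, this sum is at least $19p/20-o(p)$ on $W_i$ and at most $p/10+o(p)$ on $W_{i'}$. For large $p$, a point of $W_i$ and a point of $W_{i'}$ are therefore more than $r$ apart at one of these times. Applying \eqref{sep} to $\bigcup_iW_i$, we get
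$$\frac{(q-1)c_0^2}{\tau+1}\le K_{r/4}\,e^{(M+\tau)h}.$$
This is false for large $q$, which proves (1). \qed

\medskip\noindent
\emph{Proof of} (2).
Let $X$ be the two-sided version of $\Sigma$. The factors of $X$ constructed in \S5 are generated by locally constant functions $f_k$. A suitable shift of each $f_k$ is a function on $\Sigma$. These shifted functions generate a zero-dimensional factor of $\Sigma$ whose natural extension is $Y$. So it is enough to work with $X$.

The subshift $X$ contains mixing sofic shifts of entropy arbitrarily close to $\log\beta$. Indeed, either $X$ is itself mixing and sofic, or one can take the loops of bounded length at the base vertex of its graph presentation; see \cite{CT} and \cite[\S\S4--5]{SY}. By \cite{M}, $X$ contains mixing subshifts of finite type with entropy arbitrarily close to $\log\beta$. By Krieger's embedding theorem \cite{K2}, every aperiodic subshift $Z$ with $\htop(Z)<\log\beta$ embeds in $X$. Then $\M(Z)$ is a closed face of $\M(X)$.

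Downarowicz and Serafin \cite{DS} proved that every metrizable Choquet simplex, with any nonnegative upper semicontinuous affine function on it, is realized by the invariant measures and the entropy function of a minimal subshift $Z$. Take the constant function $c$ and apply Theorem \ref{B}(1) to $K=\M(Z)$. This realizes every nonempty simplex.

By the Jewett--Krieger theorem \cite{K1}, an ergodic automorphism of entropy $c$ is isomorphic to a strictly ergodic subshift $Z$. Theorem \ref{B}(2) gives the last assertion.

It remains to realize the empty set. Fix $0<\theta<\log\beta-c$. By \cite{DS}, we can take $Z$ whose ergodic measures are $\mu_n$ $(n\ge1)$ and their limit $\mu_\infty$, with $h(\mu_n)=c+\theta/n$ and $h(\mu_\infty)=c+\theta$. Let $\psi$ be as in \S6 for $K=\M(Z)$, and put
$$\varphi(\nu)=c-\theta'\bigl(h(\nu)-c\bigr)-\psi(\nu).$$
This is affine, and it is lower semicontinuous because $X$ is a subshift. It is positive if $\theta'>0$ is small. If $\nu$ is ergodic and $\min\{h(\nu),\varphi(\nu)\}\ge c$, then $h(\nu)=c$ and $\nu\in\M(Z)$, which is impossible. On the other hand, $\min\{h(\mu_n),\varphi(\mu_n)\}\to c$. So the factor given by Theorem \ref{A} has entropy $c$ and no measure of maximal entropy. \qed

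\end{document}
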